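\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\ha}{\hat{\mathfrak a}}
\newcommand{\W}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\Wh}{\operatorname{Wh}}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Representations of the principal\\ $W$-superalgebras of $sl(m|n)$}
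\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The universal $N=2$ superconformal vertex algebra fails to be simple exactly
at the central charges $c=3-6p/q$, where $p\ge1$ and $q\ge2$ are coprime
\cite{GK}. For all these $c$, Adamovi\'c \cite{A} classified the irreducible
modules of the simple quotient $L_c$. Their highest weights fill a finite set
and finitely many rational curves, and the curves are absent only in the
unitary case $p=1$. The representation theory of $L_c$ has since been developed
much further (see \cite{CLRW}, \cite{NORW}).

The $N=2$ algebra is the principal $W$-superalgebra of $sl(2|1)$, so one can ask
for the same theorem for $sl(m|n)$. For $n=0$ the answer is Arakawa's
classification for the minimal series \cite{Ar2}. For $n\ge1$ there are partial
results. When $n=1$, a Kazama--Suzuki duality relates the problem to subregular
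$W$-algebras \cite{CGNS}. It gives the classification at the rational levels
\cite{CGNS} and at two further levels \cite{CMY}, and for $m=3$ it reduces the
problem to \cite{FKR}. When $n=m-1$ the algebra is the $N=2$ super
$W_m$-algebra. Creutzig, Kovalchuk, Linshaw, Song and Suh \cite{CKLSS} recently
extended the unitary half of Adamovi\'c's theorem to this case. For $psl(2|2)$
the simple quotient at the levels $\pm\frac12$ was identified in \cite{FRR}.

In this paper we extend both halves of Adamovi\'c's theorem to all ranks and to
all nondegenerate principal admissible levels.

We now state the result. We write $\N$ for the positive and $\Z_+$ for the
nonnegative integers. Let $m\ge n\ge1$ and $m\ge2$. Put $\g=sl(m|n)$ if $m>n$,
and $\g=psl(n|n)$ if $m=n$. Let $\W^k$ be the principal $W$-superalgebra of $\g$
at level $k$, and $\W_k$ its simple quotient. Throughout the paper we assume
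\begin{equation}\label{level}
\kappa:=k+m-n=\frac pq,\qquad p,q\in\N \mbox{ coprime},\qquad
p\ge m-n,\quad q\ge m .
\end{equation}
For $sl(2|1)$ these are exactly the levels treated in \cite{A}. For $n=m-1$
they correspond to the Kazama--Suzuki models of $\C P^{m-1}$ at all admissible
levels $-m+q/p$ of $sl_m$.

The irreducible $\W^k$--modules $L(a|b)$ are labelled by $a\in\C^m$ and
$b\in\C^n$ with $\sum a_i=\sum b_j$ (see Section 1). Two labels are
{\em equivalent}, and give the same module, if they differ by permutations of
$a$ and of $b$ and, when $m=n$, by a common shift of all entries.

Let $S^k$ be the set of labels for which the $a_i$ can be numbered so that,
with $a_{m+1}=a_1$, the following conditions hold.
\begin{itemize}
\item[(S1)] There are $r_i\in\Z$ and $s_i\in\N$ with $s_1+\dots+s_m=q$ and
$$a_{i+1}=a_i-r_i+s_i\kappa\qquad(1\le i\le m).$$
\item[(S2)] For every $i$ with $r_i\le0$ there are integers
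$0\le t_0<t_1<\dots<t_{-r_i}<s_i$ such that each of the numbers
$$a_i+l+t_l\kappa\qquad(0\le l\le -r_i)$$
is an entry of $b$.
\end{itemize}
Condition (S1) forces $r_1+\dots+r_m=p$.

\begin{theorem}\label{main}
The irreducible $\W_k$--modules are exactly the modules $L(a|b)$ with
$(a|b)\in S^k$.
\end{theorem}

\begin{theorem}\label{geom}
The set $S^k$ is a finite union of affine spaces. Modulo equivalence, its
dimension is $\min(n,\,p-m+n)$ if $m>n$, and $\min(n,p)-1$ if $m=n$. In
particular, for $m>n$ the number of irreducible $\W_k$--modules is finite if and
only if $p=m-n$, and it is then $\frac1q\binom qm\binom qn$.
\end{theorem}

For $sl(2|1)$, the labels with $r_1,r_2>0$ give the curves of \cite{A}, and the
labels with some $r_i=0$ give the finite set (Remark \ref{n2}). Negative $r_i$
first occur for $n=2$. Levels outside (\ref{level}) are not studied here.

The proof uses quantum reduction in place of the Kazama--Suzuki mapping. We
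introduce an ideal $\cI\subset\W^k$ which comes from the subalgebra
$sl_m\subset\g$, and show in Sections 2--4 that $S^k$ labels the irreducible
$\W^k/\cI$--modules. This part adapts known methods. These are Arakawa's
treatment \cite{Ar1}, \cite{Ar2} of the reduction functor of \cite{FKW}, the
odd reflections of Kac and Wakimoto \cite{KW1}, and their combination with
Enright functors by Gorelik and Serganova \cite{GS}. The main new step is the
proof that $\cI$ is maximal (Sections 5 and 6). We write the conformal weight
of a possible singular vector as minus a sum of areas cut off by a lattice
path, so it cannot be positive.

\section{Principal $W$-superalgebra $\W^k$}

This section collects the facts we need about $\W^k$ and its finite analogue.

\subsection{The BRST complex}

We regard $\g$ as a subalgebra of $pgl(m|n)=gl(m|n)/\C\,{\rm Id}$ and equip it
with the supertrace form $(\cdot|\cdot)$ of $sl(m|n)$. Let $\h$ be the diagonal
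subalgebra of $pgl(m|n)$. It lies in $\g$ unless $m=n$. Set
$$
{\rm col}(i)=i\quad(1\le i\le m),\qquad
{\rm col}(m+j)=j+\Big\lceil\frac{m-n}2\Big\rceil\quad(1\le j\le n),
$$
and give the matrix unit $E_{ij}$ the degree ${\rm col}(i)-{\rm col}(j)$. This
grading $\g=\bigoplus_{j\in\Z}\g_j$ is defined by an element $x\in\g$. It is a
good grading for the principal nilpotent element
$f=\sum_{i\ne m}E_{i,i+1}\in\g_{-1}$. Put $\n=\g_{>0}$ and $\p=\g_{\le0}$. Then
the sequence
\begin{equation}\label{good}
0\longrightarrow\g^f\longrightarrow\p\longrightarrow\n^*\longrightarrow0,
\qquad \p\ni v\mapsto([f,v]\,|\,\cdot\,),
\end{equation}
is exact, where $\g^f$ is the centralizer of $f$.

Let $u_\alpha\in\g_{j_\alpha}$ be the matrix units spanning $\n$. Let $F$ be the
vertex superalgebra of the corresponding ghosts $\varphi_\alpha$ and
$\varphi^\alpha$, of ghost numbers $-1$ and $1$. By definition \cite{KRW},
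$\W^k$ is the cohomology of $C=V^k(\g)\otimes F$ with respect to
$$
d=d_{\rm st}+d_\chi,\qquad d_\chi=\sum_\alpha(f|u_\alpha)\,\varphi^\alpha_{(0)},
$$
where $d_{\rm st}$ is the standard semi-infinite differential. The differential
$d$ preserves the {\em weight} $\Delta$, given by
$$
\Delta(u)=1-j\quad(u\in\g_j),\qquad \Delta(\varphi_\alpha)=1-j_\alpha,\qquad
\Delta(\varphi^\alpha)=j_\alpha .
$$
For homogeneous $y\in C$ we write
$Y(y,z)=\sum y_{(j)}z^{-j-1}=\sum y_jz^{-j-\Delta(y)}$.

\begin{theorem}[\cite{KW2}]\label{kw}
There are fields $J^u=u+(\mbox{a ghost bilinear})$, $u\in\g$, of weight
$\Delta(u)$, with the following properties.
\begin{itemize}
\item[(1)] The modes of the $J^{u_\alpha}$ and $\varphi_\alpha$ span a Lie
superalgebra $\fL^+$, and $d\varphi_\alpha=\pm J^{u_\alpha}+{\rm const}$.
\item[(2)] The modes of the $J^v$ $(v\in\p)$ and $\varphi^\alpha$ span, together
with $1$, a Lie superalgebra $\fL^-$. These fields generate a $d$--stable
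subalgebra $C^-$. On the generators, $d_\chi$ acts by the map $\p\to\n^*$ of
{\rm(\ref{good})} and kills the $\varphi^\alpha$, while $d_{\rm st}$ produces
derivatives of generators and products of two generators.
\item[(3)] $\W^k=H^0(C)=H^0(C^-)$ is freely generated by fields $w^u$ of weight
$\Delta(u)$, where $u$ runs over a homogeneous basis of $\g^f$. The difference
$w^u-J^u$ is a differential polynomial in the $J^v$ of smaller weight.
\end{itemize}
\end{theorem}

All generators of $C^-$ have positive weight. Hence $\W^k$ is $\Z_+$--graded and
its component of weight $0$ is $\C{\bf 1}$. Since $\kappa\neq0$, this grading
comes from a conformal vector, so $\W^k$ has a unique maximal ideal. For $m-n$
even, $\Delta$ is the usual conformal weight. For $m-n$ odd it differs from the
usual one by half of the $U(1)$--charge, as in the topological twist of the
$N=2$ algebra.

By a $\W^k$--module we mean a $\Z_+$--graded module. Its lowest component is
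called the top. We do not distinguish modules which differ by a shift of degree
or of parity.

\subsection{The finite $W$-superalgebra}

Let $\epsilon_1,\dots,\epsilon_m,\eta_1,\dots,\eta_n$ be the standard weights,
with $(\epsilon_i|\epsilon_i)=1$ and $(\eta_j|\eta_j)=-1$. Let $\cO$ be the
category $\cO$ of $\g+\h$ for the upper triangular Borel subalgebra, and let
$\rho$ be the Weyl vector. We denote by $E(a|b)$ the irreducible module whose
highest weight $\lambda$ satisfies
$$
a_i=(\lambda+\rho|\epsilon_i),\qquad b_j=(\lambda+\rho|\eta_j).
$$
The relation $\sum a_i=\sum b_j$ says that $\lambda$ vanishes on ${\rm Id}$. We
call $(a|b)$ {\em antidominant} if $a_i-a_j\notin\N$ and $b_j-b_i\notin\N$
whenever $i<j$. Every label is equivalent to an antidominant one. The
{\em atypicality} ${\rm at}(a|b)$ is the largest number of disjoint pairs $(i,j)$
with $a_i=b_j$.

Set $\n_\chi=\{u+(f|u)\mid u\in\n\}$. The finite $W$-superalgebra
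$$
U(\g,f)=\{y\in U(\p)\mid y\,\n_\chi\subset\n_\chi U(\g)\}
$$
acts on $\Wh E=E/\n_\chi E$ for every $\g$--module $E$.

\begin{theorem}[\cite{BBG}, \cite{BG}]\label{bg}
\
\begin{itemize}
\item[(1)] The functor $\Wh$ is exact on $\cO$.
\item[(2)] If $(a|b)$ is antidominant, then $\Wh E(a|b)$ is irreducible of
dimension $2^{n-{\rm at}(a|b)}$. Otherwise it is zero.
\item[(3)] Every irreducible $U(\g,f)$--module arises in this way. Two of them
are isomorphic if and only if their labels are equivalent.
\end{itemize}
\end{theorem}

The cited papers treat the general linear superalgebra with the smaller block
written first. Minus the supertranspose, followed by reversal of the indices,
converts their conventions into ours, and factoring out ${\rm Id}$ gives the
theorem for $pgl(m|n)$. This settles $m>n$.

For $m=n$ the finite $W$-superalgebra of $pgl(n|n)$ is
$\bigoplus_jU(\g,f)\,y^j$, where $y=E_{11}+\dots+E_{nn}$. Its irreducible modules
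are finite-dimensional and have no proper $U(\g,f)$--submodules graded by $y$, so
they stay irreducible over $U(\g,f)$. Every irreducible $U(\g,f)$--module embeds
in an irreducible quotient of the module induced from it. The action of $y$ on
it is unique up to adding a scalar, which is a common shift of the entries.

We also note that
\begin{equation}\label{vanish}
H_i(\n_\chi,E)=0\qquad(i>0,\ E\in\cO).
\end{equation}
Indeed, $E$ has a resolution by modules induced from projective objects in the
category $\cO$ of the even part. Those projectives have Verma flags, and $\n$
meets the even Borel subalgebra trivially. So the terms of the resolution are
free over $U(\n)$, and (\ref{vanish}) follows from Theorem \ref{bg}(1).

Zhu's algebra of $\W^k$ is $U(\g,f)$ (see \cite{DK} and Section 3). For
antidominant $(a|b)$ we let $L(a|b)$ be the irreducible $\W^k$--module with top
$\Wh E(a|b)$, and we use the same notation for equivalent labels. By Zhu's
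correspondence these are all the irreducible $\W^k$--modules.

\section{Highest weight modules for affine Lie superalgebra $\hg$}

In this section we define an ideal $I$ of $V^k(\g)$ and decide which
antidominant highest weight modules it annihilates.

Let $\hg$ be spanned by the modes $u(j)$ $(u\in\g,\ j\in\Z)$, by $\h$, and by the
central element. Let $\cP$ be the category of graded $\hg$--modules
$M=\bigoplus_{j\ge0}M_j$ of level $k$ with all $M_j$ in $\cO$. For $E\in\cO$ let
$\Ind E$ and $\Coind E$ be the induced and the graded coinduced module with top
$E$. Both lie in $\cP$. For $E=E(a|b)$, the image of $\Ind E\to\Coind E$ is the
irreducible module $\hat L(a|b)$. Up to a shift of degree, these are all the
irreducible objects of $\cP$.

By a {\em shifted} highest weight we mean the highest weight plus the affine
Weyl vector. We write $\delta$ for the minimal imaginary root. For a function
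$\phi$ put
$$
\phi[a|b]=\sum_i\phi(a_i)-\sum_j\phi(b_j).
$$
The next lemma is the usual linkage principle. Its part (2) is the invariance
of the core in the sense of \cite{G2}.

\begin{lemma}\label{link}
Assume that $\hat L(a|b)$, with top in degree $D$, is a subquotient of
$\Ind E(a^0|b^0)$. Then
\begin{itemize}
\item[(1)] $a_i-a_i^0\in\Z$ and $b_j-b_j^0\in\Z$ for all $i,j$;
\item[(2)] $\phi[a|b]=\phi[a^0|b^0]$ for every function $\phi$ of period $\kappa$;
\item[(3)] $D=\psi[a|b]-\psi[a^0|b^0]$, where $\psi(\xi)=\xi^2/2\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the Kac--Kazhdan theorem \cite{KK} in its version for superalgebras
(\cite{G1}, see also \cite[Section 1]{GS}). Since $\kappa\ne0$, it says that the
two shifted highest weights are joined by steps $\nu\mapsto\nu-l\gamma$, where
$\gamma$ is a real root, $l\in\N$ and $2(\nu|\gamma)=l(\gamma|\gamma)$.

Each step changes the entries by integers. A step with even $\gamma$ exchanges,
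modulo $\kappa\Z$, two entries of $a$ or two entries of $b$. A step with odd
$\gamma$ adds the same integer to entries $a_i$ and $b_j$ which are congruent
modulo $\kappa\Z$. This gives (1) and (2). Each step also preserves
$(\nu|\nu)=\sum a_i^2-\sum b_j^2-2\kappa D$, which gives (3).
\end{proof}

Let $\fa=sl_m$ be the upper left block of $\g$. The level $k$ is admissible for
$\fa$, because $k+m=(p+nq)/q$. Let $N$ be the maximal ideal of $V^k(\fa)$, and
let
$$
I\subset V^k(\g)\quad\mbox{be the ideal generated by }N .
$$
Call a shifted weight $\mu$ of $\ha$ {\em admissible} if the real roots $\gamma$
with $(\mu|\gamma)\in\Z$ form a system of type $A_{m-1}^{(1)}$, and
$(\mu|\gamma)>0$ for the positive ones among them.

\begin{theorem}[\cite{Ar3}; \cite{AM} for $m=2$]\label{ara}
An irreducible highest weight $\ha$--module of level $k$ is annihilated by $N$ if
and only if its shifted highest weight is admissible.
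\end{theorem}

We also need the Enright functor \cite{GS}. Let $\alpha$ be a simple root of
$\ha$ with $sl_2$--triple $e_\alpha,h_\alpha,e_{-\alpha}$, and let
$\zeta\notin\Z$. Consider modules $M$, over $\ha$ or over $\hg$, on which
$e_\alpha$ is locally nilpotent and $h_\alpha$ is diagonalizable with eigenvalues
in $\zeta+\Z$. Let $T_\alpha M$ be the $e_\alpha$--locally nilpotent part of the
twisted localization $e_{-\alpha}^{\zeta}M[e_{-\alpha}^{-1}]$. Then $T_\alpha$ is
an equivalence onto the corresponding category for $-\zeta$, and it commutes
with restriction from $\hg$ to $\ha$.

Suppose that $\alpha$ belongs to the chosen base and that $v$ is a highest
weight vector with $h_\alpha v=\zeta v$. Then $e_{-\alpha}^{\zeta+1}v$ is again a
highest weight vector. So $T_\alpha$ sends the irreducible module of shifted
highest weight $\nu$ to that of shifted highest weight $s_\alpha\nu$.

\begin{proposition}\label{affine}
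Let $(a|b)$ be antidominant. Then $I$ annihilates $\hat L(a|b)$ if and only if
$(a|b)\in S^k$.
\end{proposition}

\begin{proof}
{\em Step 1: restriction to $\ha$.}
Put $L=\hat L(a|b)$, and let $M\subset L$ be the $\ha$--submodule generated by the
highest weight vector. Its shifted highest weight $\mu$ satisfies
$$
(\mu|\epsilon_i-\epsilon_j+s\delta)=a_i-a_j+s\kappa+sn .
$$
By locality, the vectors of $L$ killed by all fields from $N$ form a submodule.
So $I$ annihilates $L$ if and only if $N$ annihilates $M$. By \cite{KK}, the
shifted highest weights of the irreducible subquotients of $M$ lie in the orbit
of $\mu$ under the integral Weyl group. This orbit contains at most one
admissible weight. Theorem \ref{ara} therefore gives
\begin{equation}\label{crit}
I\mbox{ annihilates }L\iff \mu\mbox{ is admissible and }M\mbox{ is irreducible}.
\end{equation}

If $\mu$ is admissible, then $a_i-a_j\in\frac1q\Z$ and $a_i-a_j\notin-\Z_+$ for
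$i<j$. Together with antidominance this gives
$a_i-a_j\in\frac1q\Z\setminus\Z$ for $i\ne j$. The last condition is equivalent to
(S1), since $\kappa$ generates $\frac1q\Z/\Z$. So we may assume (S1).

We keep the given numbering of $a$ and write $i'$ for the successor of $i$ in
the cyclic order of (S1). Thus $s_i$ is the least $s\in\N$ for which some
$a_j-s\kappa$ is congruent to $a_i$ modulo $\Z$, and then $j=i'$. The simple
roots of the integral root system of $\mu$ are
\begin{equation}\label{gamma}
\gamma_i=\epsilon_i-\epsilon_{i'}+s_i\delta,\qquad\mbox{with}\quad
(\mu|\gamma_i)=r_i+ns_i .
\end{equation}

{\em Step 2: making $\gamma_i$ a simple root of $\hg$.}
Arrange the even letters $\epsilon_j-t\delta$ and the odd letters
$\eta_j-t\delta$, $t\in\Z$, in a row. We order them first by $t$, and for fixed
$t$ as $\epsilon_1,\dots,\epsilon_m,\eta_1,\dots,\eta_n$. The differences of
neighbours form the base of $\hg$. The {\em value} of a letter is its product
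with the shifted highest weight, namely $a_j-t\kappa$ or $b_j-t\kappa$. We use two
moves, each performed in all periods at once.
\begin{itemize}
\item An even letter changes places with an odd letter immediately to its
right. This is an odd reflection, and the module does not change. The letters
keep their values if these are different. If the values are equal, both increase
by $1$; we call this a {\em match}.
\item Two neighbouring even letters exchange their values, provided these are
incongruent modulo $\Z$. This is the effect of an Enright functor.
\end{itemize}

Fix $i$, and carry the value $a_i$ of $\epsilon_i$ to the right until it stands
immediately to the left of the value $a_{i'}-s_i\kappa=a_i-r_i$ of
$\epsilon_{i'}-s_i\delta$. The moving value changes only by integers, so the
description of $s_i$ shows that all the moves are allowed. Let $T$ be the
composite of the Enright functors used, $y$ the product of the corresponding
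reflections, and $n_i$ the number of matches.

Then $TL$ is an irreducible highest weight module for a base which contains
$\alpha=y\gamma_i$. Its shifted highest weight has product $r_i+n_i$ with $\alpha$.
Hence $e_{-\alpha}$ is locally nilpotent on $TL$ if $r_i+n_i\ge1$. Otherwise it is
injective on $TL$, because the vectors on which it is nilpotent form a
submodule.

We compute $n_i$. The odd letters passed are the $\eta_j-t\delta$ with
$0\le t<s_i$. A match with $\eta_j-t\delta$ requires
$b_j-t\kappa\equiv a_i\pmod\Z$. As $s_i<q$, this holds for at most one $t$ in the
range, so an increase of $b_j$ has no later effect. Two successive matches with
the same $t$ would give $b_{j'}=b_j+1$ for some $j<j'$, which antidominance
excludes. So after $l$ matches, the next one occurs at the first later $t$ for
which $a_i+l+t\kappa$ is an entry of $b$. Taking the earliest $t$ each time gives
a chain of maximal length. Therefore
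\begin{equation}\label{s2}
\mbox{(S2) holds}\iff r_i+n_i\ge1\ \mbox{ for all } i .
\end{equation}

{\em Step 3.}
Suppose that $I$ annihilates $L$. By (\ref{crit}), $TM\subset TL$ is irreducible
with shifted highest weight $y\mu$, and $(y\mu|\alpha)=(\mu|\gamma_i)\in\N$. So
$e_{-\alpha}$ is not injective on $TL$, and $r_i+n_i\ge1$. This holds for every
$i$, and (S2) follows.

Conversely, assume (S2). Since $n_i\le s_i$, relations (\ref{gamma}) and
(\ref{s2}) show that $\mu$ is admissible. If $M$ were reducible, it would have
an irreducible subquotient of shifted highest weight $w\mu$, with $w\ne1$ in the
integral Weyl group. Then $(w\mu|\gamma_i)<0$ for some $i$. For this $i$, the
module $TL$ would have an $\ha$--subquotient of shifted highest weight $yw\mu$, on
which $e_{-\alpha}$ is not locally nilpotent. This contradicts $r_i+n_i\ge1$. So
$M$ is irreducible, and (\ref{crit}) applies.
\end{proof}

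\section{The reduction functor}

In this section we realize $L(a|b)$ as the reduction of $\hat L(a|b)$. The
argument follows the one given for Lie algebras in \cite{Ar1}.

Let $\fL_{<0}$ be spanned by the modes $y_{-j}$, $j\ge1$, of the generators
$u,\varphi_\alpha,\varphi^\alpha$ of $C$. Let $X=\bigoplus_{j\ge0}X_j$ be a graded
$C$--module, also graded by ghost number. We call $X$ {\em free} if
$U(\fL_{<0})\otimes X_0\to X$ is bijective. Let $P$ be the vector space whose
basis consists of the ordered monomials in the $w^u_{-j}$, $j\ge1$, odd factors
occurring at most once.

\begin{lemma}\label{pbw}
If $X$ is free, then the natural map $P\otimes H(X_0)\to H(X)$ is bijective. The
same holds for right modules, with positive and negative modes interchanged.
\end{lemma}

\begin{proof}
Filter $X$ by the number of factors $u_{-j}$, $u\in\g$. On the associated graded
space $J^u_{-j}$ acts as $u_{-j}$. Hence
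$$
X=U(\fL^+_{<0})\otimes X^-,\qquad X^-=U(\fL^-_{<0})\otimes X_0 .
$$
Here $X^-$ is the $C^-$--submodule generated by $X_0$, so it is a subcomplex, and
the first equality is one of complexes. By Theorem \ref{kw}(1), $\fL^+_{<0}$ is
acyclic. Thus $U(\fL^+_{<0})\cong S(\fL^+_{<0})$ has cohomology $\C$, and
$H(X)=H(X^-)$.

It remains to show that the chain map $P\otimes X_0\to X^-$ is a
quasi-isomorphism. Filter both sides by giving a factor $y_{-j}$ the degree
$\Delta(y)\ge1$. The commutator of modes of two generators $y,y'$ involves only
fields of weight less than $\Delta(y)+\Delta(y')$. So the associated graded space
of $X^-$ is $S(\fL^-_{<0})\otimes X_0$, and a mode $y_j$ with $j\ge0$ raises the
filtration by less than $\Delta(y)$. Consequently, in $[d,y_{-j}]$ and in
$w^u_{-j}$, all terms which contain a derivative or a nonnegative mode disappear
on the graded space. There $w^u_{-j}$ acts as multiplication by $J^u_{-j}$ plus
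terms of polynomial degree at least two.

Now filter a second time, by polynomial degree. By Theorem \ref{kw}(2), the
differential becomes the sum of $d_\chi$ on $S(\fL^-_{<0})$ and $d$ on $X_0$. By
(\ref{good}), the cohomology of the first factor is the symmetric algebra on the
$J^u_{-j}$, $u\in\g^f$. So our map becomes a quasi-isomorphism. Both filtrations
are finite in each degree, and the claim follows. The proof for right modules is
the same.
\end{proof}

Let $F^-$ be the Fock module for $F$ generated by a vector which is killed by
$(\varphi_\alpha)_j$ for $j>0$ and by $\varphi^\alpha_j$ for $j\ge0$. For a
$\Z_+$--graded $V^k(\g)$--module $M$, we make $C(M)=M\otimes F^-$ a graded
$C$--module by
$$
u_j\mapsto u(j)+k(x|u)\delta_{j,0}\qquad(u\in\g).
$$
On the first factor this is the twist by Li's operator attached to $x$
\cite{Li}. That operator is invertible and preserves ideals. So $I$ annihilates
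$M$ if and only if it annihilates $C(M)$.

The complex $C(M)_0$ is the Chevalley--Eilenberg complex which computes
$H_\bullet(\n_\chi,M_0)$. Its part of ghost number $0$ is $M_0$. We define
$$
{\sf H}(M)=H^0(C(M)).
$$
This is a graded $\W^k$--module with ${\sf H}(M)_0=\Wh M_0$.

For $v\in\p$, the mode $J^v_0$ acts on $M_0$ as $v$ plus a scalar. Hence for
$w\in\W^k\subset C^-$ the mode $w_0$ acts on $M_0$ by an element $\pi(w)\in U(\p)$
which does not depend on $M$. Taking $M_0=U(\g)$ shows that $\pi(w)\in U(\g,f)$.
The Kazhdan symbol of $\pi(w^u)$ is $u$ plus terms of polynomial degree at least
two. By the PBW theorem for $U(\g,f)$, the map $\pi$ identifies Zhu's algebra of
$\W^k$ with $U(\g,f)$. This is the identification used in Section 1.

\begin{proposition}\label{red}
\
\begin{itemize}
\item[(1)] The functor ${\sf H}$ is exact on $\cP$.
\item[(2)] ${\sf H}(\hat L(a|b))\cong L(a|b)$ if $(a|b)$ is antidominant.
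Otherwise it is zero.
\item[(3)] Let $E\in\cO$. Every $\W^k$--module generated by a top isomorphic to
$\Wh E$ is a quotient of ${\sf H}(\Ind E)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E\in\cO$. The module $C(\Ind E)$ is free. The dual of $C(\Coind E)$, taken in
each degree and ghost number, is a free right module. By Lemma \ref{pbw} and
(\ref{vanish}), both complexes have cohomology only in ghost number $0$.
Moreover ${\sf H}(\Ind E)=P\otimes\Wh E$, and every nonzero submodule of
${\sf H}(\Coind E)$ meets the component of degree $0$.

(1) We show by induction on $j$ that $H^i(C(M))_j=0$ for all $M\in\cP$ and
$i\ne0$. The kernel and cokernel of $\Ind M_0\to M$ vanish in degree $0$, so after
a shift the induction hypothesis applies to them. The long exact sequences then
give $H^i(C(M))_j=0$ for $i\neq0,-1$. The same argument for $M\to\Coind M_0$ gives
the vanishing for $i\ne0,1$. This proves the claim, and exactness follows.

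(2) Let $E=E(a|b)$. By (1), ${\sf H}(\hat L(a|b))$ is a quotient of
${\sf H}(\Ind E)$ and a submodule of ${\sf H}(\Coind E)$. So it is generated by
$\Wh E$, and each of its nonzero submodules meets $\Wh E$. Now apply Theorem
\ref{bg}(2).

(3) Let $Z$ be such a module. Consider the submodule of
${\sf H}(\Ind E)\oplus Z$ generated by the diagonal copy of $\Wh E$. The usual
reordering, by induction on the sum of the weights of the factors, shows that it
is spanned by $P\cdot\Wh E$. So it projects isomorphically onto the first summand.
It also projects onto $Z$.
\end{proof}

\section{Reduction of the ideal $I$}

Let $\cI$ be the ideal of $\W^k=H^0(C)$ formed by the classes of the cocycles
which lie in $I\otimes F$. In this section we compare the actions of $I$ and
$\cI$. For Lie algebras such a comparison follows from the compatibility of
reduction with Zhu's functor \cite{Ar2}. We give a direct argument.

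\begin{proposition}\label{ideal}
Let $(a|b)$ be antidominant. Then $\cI$ annihilates $L(a|b)$ if and only if $I$
annihilates $\hat L(a|b)$.
\end{proposition}

\begin{proof}
The ``if'' part follows from Proposition \ref{red}(2). For the converse, assume
that $\cI$ annihilates $L(a|b)$, and put $E=E(a|b)$. For $y\in C$ of ghost number
$0$, let $o(y)$ be the action of $y_0$ on $E\subset C(\hat L(a|b))_0$. We will show
that
\begin{equation}\label{goal}
o(I)E\subset\n_\chi E .
\end{equation}
This suffices. Indeed, the vectors $y_je$, with $y\in I$ and $e\in E$, span a
submodule of $\hat L(a|b)$ whose component of degree $0$ is $o(I)E$. Since
$\Wh E\ne0$, relation (\ref{goal}) makes this submodule proper, hence zero. Then
$I$ annihilates $\hat L(a|b)$ by locality.

Besides the weight we use the {\em standard degree} on $C$, in which $u$ and
$\varphi_\alpha$ have degree $1$ and $\varphi^\alpha$ has degree $0$. It is
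preserved by $d_{\rm st}$ and lowered by $1$ by $d_\chi$. Let $R$ be the sum of the
components of $I$ up to some standard degree. It is finite-dimensional and stable
under $u_{(j)}$ for $j\ge0$. Let $\hat R$ be the $V^k(\g)$--module induced from
$R$, and let $B\subset\hat R\otimes F$ be the $C^-$--submodule generated by $R$.
There is a natural chain map $\hat R\otimes F\to I\otimes F$, and we apply $o$ to
elements of $B$ through it.

The space $B$ is stable under $d_{\rm st}$ and $d_\chi$. As in Lemma \ref{pbw},
$B=U(\mathfrak K)\otimes R$, where $\mathfrak K$ is spanned by the modes
$y_{(-j)}$, $j\ge1$, of the generators of $C^-$. Its weight spaces
$$
B_\ell=R_\ell\oplus(\mathfrak K B)_\ell
$$
are finite-dimensional and vanish for $\ell\ll0$. Since $d_\chi R=0$, the sequence
(\ref{good}) gives $H^1(B,d_\chi)=0$.

Let $c_0\in R_\ell$ be homogeneous for the standard degree. We can solve
$d_\chi c_{j+1}=-d_{\rm st}c_j$ successively in $B_\ell$, with $c_j$ of increasing
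standard degree. The process stops, and $\sum c_j$ is a cocycle. Its component in
$R_\ell$ is $c_0$ plus terms of higher standard degree. By triangularity, every
element of $R_\ell$ is congruent modulo $\mathfrak K B$ to a cocycle in $B_\ell$.

From now on we consider only ghost number $0$. We prove
$o(B_\ell)E\subset\n_\chi E$ by induction on $\ell$. For a cocycle this is our
assumption on $\cI$. So it is enough to treat the elements $y_{(-j)}c\in B_\ell$,
where $y=J^v$, $j\ge1$ and $c\in B$. Since positive modes kill $E$, the Borcherds
identity gives
$$
\sum_{i\ge0}\binom{\Delta(y)-1}{i}\,o(y_{(i-j)}c)=\pm\, o(c)\,o(y).
$$
The element $c$ and the elements $y_{(i-j)}c$ with $i\ge1$ lie in $B$ and have
weight less than $\ell$. By induction, $o(y_{(-j)}c)E\subset\n_\chi E$. As $I$ is
the union of the spaces $R$, this proves (\ref{goal}).
\end{proof}

\section{Modules for $\W^k/\cI$}

Propositions \ref{affine} and \ref{ideal} give the following theorem.

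\begin{theorem}\label{quot}
The module $L(a|b)$ is annihilated by $\cI$ if and only if $(a|b)\in S^k$.
\end{theorem}

\begin{lemma}\label{proper}
The set $S^k$ is not empty. Hence $\cI\ne\W^k$.
\end{lemma}

\begin{proof}
By (\ref{level}) we can choose $s_i\in\N$ with sum $q$, and $r_i\in\Z_+$ with sum
$p$ and with $r_i\ge1$ for $i>n$. Define $a$ by (S1), and put $b_j=a_j$ for
$j\le n$. Then (S2) holds with $t_0=0$. The relation $\sum a_i=\sum b_j$ is
automatic if $m=n$, and is achieved by a common shift if $m>n$.
\end{proof}

In the rest of this section we show that the labels from $S^k$ cannot occur in
positive degree over a maximally atypical label from $S^k$.

\begin{lemma}\label{area}
Assume that $a$ satisfies {\rm(S1)} with all $r_i\ge0$. There is a function
$\Phi:a_1+\frac1q\Z\to\Z_+$ which vanishes at $a_1,\dots,a_m$ and has the form
$$
\Phi(\xi)=\frac{\xi^2}{2\kappa}+\beta\xi+\phi_1(\xi)+\phi_2(\xi),
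$$
where $\beta\in\C$, $\phi_1$ has period $1$, and $\phi_2$ has period $\kappa$.
\end{lemma}

\begin{proof}
The map $(i,j)\mapsto a_1-i+j\kappa$ identifies $\Z^2/\Z(p,q)$ with
$a_1+\frac1q\Z$. The entry $a_l$ is the image of $\sum_{i<l}(r_i,s_i)$. Since all
$r_i\ge0$, these points lie on an infinite lattice path $\Gamma$ with steps
$(1,0)$ and $(0,1)$ which is invariant under translation by $(p,q)$.

For a lattice point $(i,j)$, let $\Phi_-(i,j)$ be the number of unit squares below
$\Gamma$ in the quadrant to the north-west of $(i,j)$. Let $\Phi_+(i,j)$ be the
number of unit squares above $\Gamma$ in the quadrant to the south-east of
$(i,j)$. Both numbers are finite. They are invariant under translation by $(p,q)$,
and they vanish on $\Gamma$. Put $\Phi=\Phi_-+\Phi_+$.

The mixed difference
$$
\Phi_\pm(i+1,j+1)-\Phi_\pm(i+1,j)-\Phi_\pm(i,j+1)+\Phi_\pm(i,j)
$$
equals $-1$ if the square $[i,i+1]\times[j,j+1]$ lies on the side of $\Gamma$
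counted by $\Phi_\pm$, and equals $0$ otherwise. So the mixed difference of $\Phi$
is always $-1$. The same is true for $\xi^2/2\kappa$. Therefore
$\Psi=\Phi-\xi^2/2\kappa$ satisfies
$$
\Psi(\xi-1+\kappa)-\Psi(\xi-1)-\Psi(\xi+\kappa)+\Psi(\xi)=0 .
$$
This is a linear recurrence with step $1/q$ and characteristic polynomial
$(z^p-1)(z^q-1)$. As $p$ and $q$ are coprime, its only multiple root is the double
root $1$. So $\Psi$ has the stated form.
\end{proof}

\begin{proposition}\label{key}
Let $(a^0|b^0)$ and $(a|b)$ lie in $S^k$, with ${\rm at}(a^0|b^0)=n$. If
$\hat L(a|b)$, with top in degree $D$, is a subquotient of $\Ind E(a^0|b^0)$, then
$D=0$.
\end{proposition}

\begin{proof}
The multiset $b^0$ is contained in the multiset $a^0$. By Lemma \ref{link}(1),
every entry of $a^0$, $b^0$ and $b$ is therefore congruent modulo $\Z$ to an entry
of $a$.

Number $a$ as in (S1). If some $r_i$ were negative, (S2) would give an entry
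$a_i+1+t_1\kappa$ of $b$ with $0<t_1<s_i$. Such a number is not congruent modulo
$\Z$ to any entry of $a$. So all $r_i\ge0$. Lemma \ref{area} now provides a function
$\Phi$, which is defined at all entries of both labels.

The linear term of $\Phi$ contributes $0$ to $\Phi[a|b]$ and to $\Phi[a^0|b^0]$. By
Lemma \ref{link}(1) and (2), the periodic terms contribute equally to both. So
Lemma \ref{link}(3) gives
$$
D=\Phi[a|b]-\Phi[a^0|b^0]
=-\sum_{j=1}^n\Phi(b_j)-\sum_{\xi\in a^0\setminus b^0}\Phi(\xi)\le0 .
$$
Since $D\in\Z_+$, we get $D=0$.
\end{proof}

\section{Classification of irreducible $\W_k$--modules}

We can now prove the two theorems from the Introduction. In view of Theorem
\ref{quot}, Theorem \ref{main} follows from the next result.

\begin{theorem}
$\W_k=\W^k/\cI$.
\end{theorem}

\begin{proof}
By Lemma \ref{proper}, $\cI$ lies in the maximal ideal of $\W^k$. So Theorem
\ref{quot} shows that $\W_k$, as a $\W^k$--module, is isomorphic to $L(a^0|b^0)$ for
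some antidominant $(a^0|b^0)\in S^k$. Its top $\C{\bf 1}$ is one-dimensional, so
${\rm at}(a^0|b^0)=n$ by Theorem \ref{bg}(2). Put $M=\Ind E(a^0|b^0)$. By
Proposition \ref{red}(3), $\W^k/\cI$ is a quotient of ${\sf H}(M)$.

Suppose that $\W^k/\cI$ has a nonzero proper ideal $\mathcal J$, and let $D\ge1$
be its lowest degree. The spaces $M_0,\dots,M_D$ have finite length in $\cO$. So
$M$ has a finite filtration in which every factor is irreducible or vanishes in
all degrees $\le D$. By Proposition \ref{red}(1) and (2), its image under ${\sf H}$
is a filtration of ${\sf H}(M)$ with the same property.

This induces a filtration on the subquotient $\mathcal J$, and one of its factors
is nonzero in degree $D$. That factor must be $L(a|b)$, where $\hat L(a|b)$ is a
subquotient of $M$ with top in degree $D$. It is annihilated by $\cI$, so
$(a|b)\in S^k$. Proposition \ref{key} gives $D=0$, a contradiction.
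\end{proof}

\noindent{\em Proof of Theorem \ref{geom}.}
Condition (S2) implies $r_i\ge1-s_i$. So there are only finitely many choices of
the integers $r_i$, $s_i$ and $t_l$. Fix one. The numbers listed in (S2) are
pairwise incongruent modulo $\Z$, and there are
$$
e=\sum_i\max(0,1-r_i)\ \ge\ \max(0,m-p)
$$
of them. These $e$ entries of $b$, together with $a$, are determined up to a
common shift. The other $n-e$ entries of $b$ are subject only to
$\sum a_i=\sum b_j$. The lower bound for $e$ is attained: take all $r_i\ge1$ if
$p\ge m$, and all $r_i\in\{0,1\}$ if $p<m$.

For $m>n$, the relation $\sum a_i=\sum b_j$ fixes the shift. For $m=n$, the shift
is an equivalence, and the relation removes one further parameter when $e<n$. This
gives the stated dimensions.

Let $p=m-n$. Then $\sum(1-r_i)=n\ge e$, so all $r_i\le1$ and $e=n$. The numbers
$s_1+\dots+s_{i-1}$ form an $m$--element subset of $\Z/q\Z$. The numbers
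$s_1+\dots+s_{i-1}+t_l$, for all the chains in (S2), form an $n$--element subset.
Every pair of such subsets occurs, and it determines the $r_i$, $s_i$ and $t_l$.
Two pairs give equivalent labels exactly when they differ by a rotation. The order
of a rotation which fixes a pair divides $m$, $n$ and $q$. It therefore divides
$p$ and equals $1$. So there are $\frac1q\binom qm\binom qn$ classes.
\hfill$\Box$

\begin{remark}\label{n2}\rm
Let $\g=sl(2|1)$. Then $\W^k$ is the $N=2$ algebra with $c=3-6\kappa$, and $\Delta$
is the eigenvalue of $L_0+\frac12T_0$. Every highest weight module is
$\Z_+$--graded by this operator. Conversely, the vector of largest charge in the
top of $L(a|b)$ is a highest weight vector. Put $j=\frac12+a_2/\kappa$ and
$j'=-\frac12-a_1/\kappa$. Evaluating the zero modes on this vector gives
$$
L_0=\kappa\Big(jj'-\frac14\Big),\qquad T_0=\kappa(j-j').
$$
If $r_1,r_2\ge1$, the only condition is $j+j'=s_1-r_1/\kappa$, with $0<r_1<p$ and
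$0<s_1<q$. These are the curves $D^c$ of \cite{A}. Otherwise we may assume
$r_1=0$. Then $j=t_0+\frac12$ and $j'$ are positive half-odd integers with
$j+j'=s_1\le q-1$. This is the finite set $W^c$ of \cite{A}.
\end{remark}

\begin{remark}\rm
Let $\g=sl(3|2)$, so that $\W_k$ is the simple $N=2$ super $W_3$-algebra with
$c=6-18p/q$, $q\ge3$. Up to a rotation of the indices, $S^k$ consists of the
following families.
\begin{center}
\small
\begin{tabular}{lll}
$(r_1,r_2,r_3)$ & $b$ & shape\\ \hline
$r_1,r_2,r_3\ge1$ & arbitrary & surfaces\\
$r_1=0$; $r_2,r_3\ge1$ & $b_1=a_1+t\kappa$, $0\le t<s_1$; $b_2$ arbitrary & curves\\
$(0,0,p)$ & $(a_1+t\kappa,\ a_2+t'\kappa)$, $0\le t<s_1$, $0\le t'<s_2$ & points\\
$r_1=-1$; $r_2,r_3\ge1$ & $(a_1+t\kappa,\ a_1+1+t'\kappa)$, $0\le t<t'<s_1$ & points
\end{tabular}
\end{center}
\end{remark}

\begin{thebibliography}{CKLSS}

\bibitem[A]{A} D. Adamovi\'c, Representations of the $N=2$ superconformal vertex
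algebra, Int. Math. Res. Not. (1999), 61--79.

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, Vertex operator algebras associated
to modular invariant representations for $A_1^{(1)}$, Math. Res. Lett. 2 (1995).

\bibitem[Ar1]{Ar1} T. Arakawa, Representation theory of $W$-algebras, Invent.
Math. 169 (2007); II, Adv. Stud. Pure Math. 61 (2011).

\bibitem[Ar2]{Ar2} T. Arakawa, Rationality of $W$-algebras: principal nilpotent
cases, Ann. of Math. 182 (2015).

\bibitem[Ar3]{Ar3} T. Arakawa, Rationality of admissible affine vertex algebras in
the category $\cO$, Duke Math. J. 165 (2016).

\bibitem[BBG]{BBG} J. Brown, J. Brundan and S. M. Goodwin, Principal $W$-algebras
for $GL(m|n)$, Algebra Number Theory 7 (2013).

\bibitem[BG]{BG} J. Brundan and S. M. Goodwin, Whittaker coinvariants for
$GL(m|n)$, Adv. Math. 347 (2019), arXiv:1612.08152.

\bibitem[CGNS]{CGNS} T. Creutzig, N. Genra, S. Nakatsuka and R. Sato,
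Correspondences of categories for subregular $W$-algebras and principal
$W$-superalgebras, arXiv:2104.00942.

\bibitem[CKLSS]{CKLSS} T. Creutzig, V. Kovalchuk, A. R. Linshaw, A. Song and
U. R. Suh, Universal $2$-parameter $\mathcal N=2$ supersymmetric
$\W_\infty$-algebra, arXiv:2604.20750.

\bibitem[CLRW]{CLRW} T. Creutzig, T. Liu, D. Ridout and S. Wood, Unitary and
non-unitary $N=2$ minimal models, arXiv:1902.08370.

\bibitem[CMY]{CMY} T. Creutzig, R. McRae and J. Yang, Rigid tensor structure on big
module categories for some $W$-(super)algebras in type $A$, arXiv:2210.04678.

\bibitem[DK]{DK} A. De Sole and V. G. Kac, Finite vs affine $W$-algebras, Jpn. J.
Math. 1 (2006).

\bibitem[FKR]{FKR} Z. Fehily, K. Kawasetsu and D. Ridout, Classifying relaxed
highest-weight modules for admissible-level Bershadsky--Polyakov algebras, Comm.
Math. Phys. 385 (2021).

\bibitem[FRR]{FRR} Z. Fehily, C. Raymond and D. Ridout, The principal $W$-algebra
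of $\mathfrak{psl}_{2|2}$, preprint (2025).

\bibitem[FKW]{FKW} E. Frenkel, V. G. Kac and M. Wakimoto, Characters and fusion
rules for $W$-algebras via quantized Drinfeld--Sokolov reduction, Comm. Math. Phys.
147 (1992).

\bibitem[G1]{G1} M. Gorelik, The Kac construction of the centre of $U(\g)$ for Lie
superalgebras, J. Nonlinear Math. Phys. 11 (2004).

\bibitem[G2]{G2} M. Gorelik, Depths and cores in the light of DS-functors, preprint
(2020).

\bibitem[GK]{GK} M. Gorelik and V. G. Kac, On simplicity of vacuum modules, Adv.
Math. 211 (2007).

\bibitem[GS]{GS} M. Gorelik and V. Serganova, Snowflake modules and Enright functor
for Kac--Moody superalgebras, Algebra Number Theory 16 (2022), arXiv:1906.07074.

\bibitem[KK]{KK} V. G. Kac and D. A. Kazhdan, Structure of representations with
highest weight of infinite-dimensional Lie algebras, Adv. Math. 34 (1979).

\bibitem[KRW]{KRW} V. G. Kac, S.-S. Roan and M. Wakimoto, Quantum reduction for
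affine superalgebras, Comm. Math. Phys. 241 (2003).

\bibitem[KW1]{KW1} V. G. Kac and M. Wakimoto, Integrable highest weight modules over
affine superalgebras and Appell's function, Comm. Math. Phys. 215 (2001).

\bibitem[KW2]{KW2} V. G. Kac and M. Wakimoto, Quantum reduction and representation
theory of superconformal algebras, Adv. Math. 185 (2004).

\bibitem[Li]{Li} H. Li, The physics superselection principle in vertex operator
algebra theory, J. Algebra 196 (1997).

\bibitem[NORW]{NORW} H. Nakano, F. Orosz Hunziker, A. Ros Camacho and S. Wood, Fusion
rules and rigidity for weight modules over the simple admissible affine
$\mathfrak{sl}(2)$ and $\mathcal N=2$ superconformal vertex operator superalgebras,
arXiv:2411.11387.

\end{thebibliography}

\end{document}
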